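\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Factors of two-symbol actions]{A short proof that every action of a non-amenable group is a factor of a two-symbol action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{non-amenable, factor, generating partition, percolation, random forest}
\subjclass[2020]{37A15; 37A35, 37B10, 60K35}

\begin{abstract}
Seward showed that each countable non-amenable group $G$ has a finite $n$ such that all probability-measure-preserving actions of $G$ are factors of invariant measures on $n^G$. He obtained $n = 4$ or $n = 2$ for certain classes of groups. We give a short proof in which $n = 2$ for every non-amenable group. The given action is recorded in parity checks along a random forest, and the forest is obtained from Bernoulli site percolation by deleting vertices. The only substantial outside input is Kesten's criterion for amenability.
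\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a countable group and actions are Borel actions on standard Borel spaces. The set $n^G$ of labelings of $G$ by $n$ symbols carries the product topology and the shift action $(g \cdot z)(h) = z(g^{-1} h)$. When $n = 2$ we take the symbols to be the elements of $\Z / 2\Z$, so that $2^G$ is a compact abelian group. A probability-measure-preserving (\pmp) action $G \acts (X, \mu)$ is a \emph{factor} of $G \acts (Y, \nu)$ if some equivariant Borel map, defined on a conull invariant subset of $Y$, carries $\nu$ to $\mu$.

When $G$ is amenable, a factor of an invariant measure on $n^G$ has entropy at most $\log n$. No such restriction survives without amenability. Ornstein and Weiss \cite{OW87} found a factor map from the uniform Bernoulli shift on two symbols to the one on four symbols over the free group $\F_2$. Ball \cite{Ba05} showed that, over any non-amenable group, some Bernoulli shift with a finite alphabet has all Bernoulli shifts as factors. Seward \cite[Theorem 1.1]{Se14} then proved that for non-amenable $G$ a single finite $n$ suffices to obtain \emph{every} {\pmp} action as a factor of an invariant measure on $n^G$. His theorem gives $n = 2$ when $\F_2 \leq G$. It gives $n = 4$ when $G$ is infinitely generated, contains a non-amenable subgroup of infinite index, or contains a subgroup of cost above one. Since $2^G \subseteq 4^G$, all of these assertions are contained in the following statement, which we prove directly.

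\begin{thm} \label{THM MAIN}
Let $G$ be a countable non-amenable group and let $G \acts (X, \mu)$ be a {\pmp} action. Then $G \acts (X, \mu)$ is a factor of $G \acts (2^G, \nu)$ for some $G$-invariant Borel probability measure $\nu$ on $2^G$.
\end{thm}

The action need not be free or ergodic.

The main novelty here is the proof, so we recall the earlier routes. Seward uses the Gaboriau--Lyons theorem \cite{GL09} to place a free action of $\F_2$ inside the orbits of a Bernoulli shift over $G$, and he coinduces the Ornstein--Weiss map along the resulting cocycle. Bowen \cite{Bo19} later extended the Gaboriau--Lyons theorem to all Bernoulli shifts by means of random interlacements, and with this input Seward's argument gives $n = 4$ for every non-amenable group. For free ergodic actions one can reach $n = 2$ by combining Bowen's zero entropy extensions \cite{Bo16} with Seward's version of Krieger's generator theorem \cite{Se19}. Those extensions rest in turn on the methods of \cite{GL09} and on a generalization of Sinai's factor theorem. There is also an algebraic route to a finite $n$, through Bartholdi's linear cellular automata \cite{Bar19}, but its alphabet depends on the group and it does not yield the values $2$ and $4$. Finally, Dong and Dong \cite[Section 4]{DD26}, adapting a construction of Salo, have built a continuous equivariant surjection $2^G \rightarrow (2^\N)^G$ for every non-amenable $G$. This concerns the topological companion of Seward's theorem, which we do not treat, and they make no claim about lifting invariant measures.

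Our proof uses no orbit equivalence theory, no entropy theory, and no theorems about infinite percolation clusters. It has one key lemma: in a suitable Cayley graph of $G$ there is an invariant random set of \emph{vertices} $V$ which induces a forest with all degrees at least four. Such a forest can replace the action of $\F_2$, since parity checks on it store infinitely many bits per vertex at a cost of one bit per vertex. Moreover the edges of an induced forest are determined by its vertices and so need not be recorded. This is why two symbols are enough.

Several ingredients are borrowed. The parity checks are a variant of the Ornstein--Weiss map, and their iteration is due to Tim\'{a}r \cite[Prop. 2.1]{Ba05}. Lifting $\mu$ by the Haar measures of the fibers is Seward's idea \cite{Se14}. Random trees were used to build factor maps by Ball \cite{Ba05}, and sparse random forests appear in \cite[Section 4]{Bo16}, which is the closest precedent for our key lemma. Lemma \ref{LEM NORM} is a theorem of Thom \cite{Th15}, and our count of cycles is a site percolation version of his estimate for minimal spanning forests \cite{Th16}. Lemma \ref{LEM DELETE} is an instance of the mass transport principle \cite{BLPS99}. An element $a$ with $a^2 \neq 1_G$ is also used to mark positions in \cite{DD26}.

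Section \ref{SEC KEY} constructs the forest, and Section \ref{SEC MEAS} deduces Theorem \ref{THM MAIN} from it.

\section{The Key Lemma} \label{SEC KEY}

We first fix some terminology. A finite symmetric set $S \subseteq G \setminus \{1_G\}$ defines a Cayley graph, possibly disconnected, in which $g$ is adjacent to $g s$ for each $s \in S$. Left translations are automorphisms of this graph. For $V \subseteq G$ we put $\deg_V(g) = |V \cap g S|$. Subsets of $G$ are identified with points of $2^G$, and a random subset is \emph{invariant} if its law is invariant under left translations.

\begin{klem} \label{KLEM}
Let $G$ be a countable non-amenable group and let $a \in G$ satisfy $a^2 \neq 1_G$. There are a finite symmetric set $S \subseteq G \setminus \{1_G\}$ and an invariant random non-empty set $V \subseteq G$ such that
\begin{enumerate}
\item[(i)] no cycle of the Cayley graph is contained in $V$;
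\item[(ii)] $V \cap V a = V \cap V a^2 = \varnothing$;
\item[(iii)] $\deg_V(v) \geq 4$ for every $v \in V$.
\end{enumerate}
\end{klem}

We will start from a Bernoulli percolation of average degree seven and delete the vertices which violate these conditions. The first lemma below makes cycles rare, and the second bounds the number of edges lost in a deletion.

For a finite set $B \subseteq G$ define an operator on $\ell^2(G)$ by $A_B f(g) = \sum_{b \in B} f(g b)$. Kesten's criterion \cite{Ke59} says that if $G$ is non-amenable then $\|A_B\| < |B|$ for some finite symmetric $B$.

\begin{lem}[Thom \cite{Th15}] \label{LEM NORM}
If $G$ is non-amenable and $0 < \epsilon < 1$, then there is a non-empty finite symmetric set $S \subseteq G \setminus \{1_G\}$ with $\|A_S\| \leq \epsilon |S|$.
\end{lem}

\begin{proof}
Take $B$ as in Kesten's criterion. For $1 \leq j \leq |B|^k$ let $S_j$ be the symmetric set of elements represented by at least $j$ words of length $k$ in $B$. Then $\sum_j |S_j| = |B|^k$, and $0 \leq j A_{S_j} \leq A_B^k$ entry by entry. So for large $k$
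$$\sum_j \|A_{S_j}\| \leq \|A_B\|^k \sum_j \frac{1}{j} \leq \|A_B\|^k (1 + k \log |B|) < \frac{\epsilon}{2} |B|^k = \frac{\epsilon}{2} \sum_j |S_j|.$$
Hence $\|A_{S_j}\| < \frac{\epsilon}{2} |S_j|$ for some $j$. This $S_j$ is non-empty, so $\|A_{S_j}\| \geq 1$ and therefore $|S_j| > 2$. Now $S = S_j \setminus \{1_G\}$ satisfies $\|A_S\| \leq \|A_{S_j}\| \leq \epsilon |S|$.
\end{proof}

Given $S$, we measure the density of edges in an invariant random set $U$ by
$$D(U) = \sum_{s \in S} \Prob(1_G \in U, \ s \in U).$$
We write $\E[f \,;\, Q]$ for the integral of $f$ over the event $Q$.

\begin{lem} \label{LEM DELETE}
If $V \subseteq U$ are random subsets of $G$ whose joint law is invariant, then
$$D(U) - D(V) \leq 2 \, \E \big[ \deg_U(1_G) \,;\, 1_G \in U \setminus V \big].$$
\end{lem}

\begin{proof}
An edge of $U$ which is not an edge of $V$ has an endpoint in $U \setminus V$. Thus
$$D(U) - D(V) \leq \sum_{s \in S} \Prob(1_G \in U \setminus V, \ s \in U) + \sum_{s \in S} \Prob(s \in U \setminus V, \ 1_G \in U).$$
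The first sum is the expectation in the statement. So is the second, as one sees by translating its $s$-th term by $s^{-1}$ and using $S = S^{-1}$.
\end{proof}

\begin{proof}[Proof of Key Lemma \ref{KLEM}]
Let $\epsilon > 0$ be small, take $S$ from Lemma \ref{LEM NORM}, and set $A = A_S$, $d = |S|$, and $p = 7 / d$. Write $\delta \in \ell^2(G)$ for the indicator function of $1_G$. Since $\sqrt{d} = \|A \delta\| \leq \epsilon d$, we have $p \leq 7 \epsilon^2$. Let $U$ contain each element of $G$ independently with probability $p$. Then $D(U) = d p^2 = 7 p$.

By an \emph{obstruction at $v$} we mean one of the pairs $\{v, v a\}$ and $\{v, v a^2\}$, or the vertex set of a cycle through $v$. Let $V_0$ be the set of $v \in U$ such that $U$ contains no obstruction at $v$. Then $V_0$ satisfies (i) and (ii).

If $C$ is an obstruction at $1_G$ with $k$ elements, then independence gives
$$\E \big[ \deg_U(1_G) \,;\, C \subseteq U \big] \leq p^k (k - 1 + d p) = (k + 6) p^k.$$
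For $k \geq 3$, the number of cycles of length $k$ through $1_G$ is at most
$$\langle A^k \delta, \delta \rangle = \langle A^{k-2} A \delta, A \delta \rangle \leq d (\epsilon d)^{k-2}.$$
Summing over all obstructions at $1_G$, we obtain
\begin{align*}
\E \big[ \deg_U(1_G) \,;\, 1_G \in U \setminus V_0 \big] & \leq 16 p^2 + \sum_{k \geq 3} (k + 6) \, p^k d (\epsilon d)^{k-2}\\
 & \leq p \Big( 112 \epsilon^2 + 7 \sum_{k \geq 3} (k + 6) (7 \epsilon)^{k-2} \Big).
\end{align*}
The quantity in parentheses tends to $0$ with $\epsilon$. We choose $\epsilon$ so that it is less than $1/2$; any $\epsilon \leq 10^{-3}$ will do. Lemma \ref{LEM DELETE} then gives $D(V_0) > 7p - p = 6 p$.

To arrange (iii), put $V_{i+1} = \{v \in V_i : \deg_{V_i}(v) \geq 4\}$ and $V = \bigcap_i V_i$. All of these sets are equivariant Borel functions of $U$. The set $V$ inherits (i) and (ii) from $V_0$, and it satisfies (iii) because $S$ is finite. By Lemma \ref{LEM DELETE},
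$$D(V_i) - D(V_{i+1}) \leq 6 \, \Prob(1_G \in V_i \setminus V_{i+1}).$$
The events on the right are disjoint and are contained in the event $1_G \in U$. Therefore
$$D(V) = \lim_i D(V_i) \geq D(V_0) - 6 p > 0.$$
So the invariant event $V \neq \varnothing$ has positive probability, and conditioning on it finishes the proof.
\end{proof}

\section{The measure-theoretic theorem} \label{SEC MEAS}

Let $G$ be non-amenable. A group of exponent two is abelian and hence amenable, so we can fix $a \in G$ with $a^2 \neq 1_G$. Take $S$ from the Key Lemma, and let $\zeta$ be the law of the random set it provides. Thus $\zeta$ is an invariant probability measure on the Borel set $\Omega$ of all non-empty $V \subseteq G$ satisfying (i), (ii), and (iii).

Fix a linear order on $S$. For $V \in \Omega$ and $v \in V$, let $v_1, v_2, v_3, v_4$ be the points $v s$ given by the first four $s \in S$ with $v s \in V$. Define continuous homomorphisms $L_V, R_V : 2^V \rightarrow 2^V$ by
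$$L_V u (v) = u(v_1) + u(v_2), \qquad R_V u (v) = u(v_3) + u(v_4).$$

\begin{lem} \label{LEM ONTO}
For every $V \in \Omega$ and every sequence $y_0, y_1, \ldots \in 2^V$ there is $u \in 2^V$ with $L_V R_V^k u = y_k$ for all $k \geq 0$.
\end{lem}

\begin{proof}
We first solve the system $L_V u = y$, $R_V u = y'$ for arbitrary $y, y' \in 2^V$. By (i) the graph induced on $V$ is a forest. Choose a root in each tree, set $u = 0$ at the roots, and define $u$ one generation at a time. The two equations at $v$ involve the disjoint pairs $\{v_1, v_2\}$ and $\{v_3, v_4\}$. Since $v$ has at most one parent, each pair contains a child of $v$. So, whatever the value at the parent, we can choose values on the children of $v$ which satisfy both equations. Distinct vertices have no child in common, so these choices never conflict.

Now fix $m$ and put $u_m = 0$. For $k = m - 1, \ldots, 0$ choose $u_k$ with $L_V u_k = y_k$ and $R_V u_k = u_{k+1}$. Then $L_V R_V^k u_0 = y_k$ for all $k < m$. As $m$ is arbitrary, compactness of $2^V$ completes the proof.
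\end{proof}

\begin{proof}[Proof of Theorem \ref{THM MAIN}]
Since $X$ is standard Borel, there are Borel functions $\theta_0, \theta_1, \ldots : X \rightarrow \Z / 2\Z$ which separate its points. For $V \in \Omega$ and $x \in X$, let $Z(V, x)$ be the set of all $z \in 2^G$ such that
\begin{enumerate}
\item[(a)] $z = 1$ on $V$, and $z = 0$ outside $V \cup V a$;
\item[(b)] the function $u \in 2^V$ given by $u(v) = z(v a)$ satisfies
$$L_V R_V^k u (v) = \theta_k(v^{-1} \cdot x) \quad \text{for all } v \in V \text{ and } k \geq 0.$$
\end{enumerate}
Condition (a) places no restriction on $u$, because $V \cap V a = \varnothing$. So $Z(V, x)$ is non-empty by Lemma \ref{LEM ONTO}. It is defined by affine equations, each in finitely many coordinates, and is therefore a coset of a closed subgroup of $2^G$. The definition is equivariant:
\begin{equation} \label{eqn:equiv}
Z(g V, g \cdot x) = g \cdot Z(V, x).
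\end{equation}

We claim that any $z \in Z(V, x)$ determines both $V$ and $x$. First,
$$V = \{g \in G : z(g) = 1 \text{ and } z(g a^{-1}) = 0\}.$$
Indeed, if $g \in V$ then $g a^{-1} \notin V \cup V a$ by (ii), so $z(g a^{-1}) = 0$. If instead $g \notin V$ and $z(g) = 1$, then $g \in V a$, so $z(g a^{-1}) = 1$. Once $V$ is known, (b) at any one point $v \in V$ determines $v^{-1} \cdot x$, and hence $x$. This proves the claim.

It follows that the Borel set $\{(V, x, z) : z \in Z(V, x)\}$ projects injectively to $2^G$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{K95}, injective Borel maps between standard Borel spaces send Borel sets to Borel sets. So $Y = \bigcup_{V, x} Z(V, x)$ is Borel, as is the map $\phi : Y \rightarrow X$ which takes the value $x$ on $Z(V, x)$. By (\ref{eqn:equiv}), $Y$ is invariant and $\phi$ is equivariant.

Let $\kappa_{V, x}$ be the Haar probability measure of the coset $Z(V, x)$. Its marginal on a finite set $F \subseteq G$ is uniform on the patterns $w \in 2^F$ which extend to a point of $Z(V, x)$. By compactness, $w$ so extends if and only if every finite collection of the equations in (a) and (b) has a solution extending $w$. This is a countable conjunction of Borel conditions on $(V, x)$. Thus $\kappa_{V, x}$ is a Borel function of $(V, x)$, and we may define
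$$\nu = \int_X \int_\Omega \kappa_{V, x} \ d \zeta(V) \, d \mu(x).$$
By (\ref{eqn:equiv}), $g$ carries $\kappa_{V, x}$ to $\kappa_{g V, g \cdot x}$. Since $\zeta \times \mu$ is invariant, so is $\nu$. Finally, $\kappa_{V, x}$ is concentrated on $\phi^{-1}(x)$, so $\nu(Y) = 1$ and $\phi$ carries $\nu$ to $\mu$.
\end{proof}

The proof shows slightly more. The percolation $U$ is ergodic, so the event on which we conditioned in the Key Lemma has probability one. Hence $\nu(\{z : z(1_G) = 1\}) \leq 2 p \leq 14 \epsilon^2$. The canonical two-piece generating partition of $(2^G, \nu)$ can therefore be given arbitrarily small Shannon entropy.

\begin{thebibliography}{99}

\bibitem{Ba05}
K. Ball, \emph{Factors of independent and identically distributed processes with non-amenable group actions}, Ergodic Theory Dynam. Systems 25 (2005), 711--730.

\bibitem{Bar19}
L. Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019), 3191--3197.

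\bibitem{BLPS99}
I. Benjamini, R. Lyons, Y. Peres, and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem{Bo16}
L. Bowen, \emph{Zero entropy is generic}, Entropy 18 (2016), article 220. arXiv:1603.02621.

\bibitem{Bo19}
L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. 29 (2019), 659--689. arXiv:1707.09573.

\bibitem{DD26}
P. Dong and Z. Dong, \emph{Local reflexivity and exactness for reduced $C^*$-algebras of wreath products}, preprint (2026). arXiv:2610.34695.

\bibitem{GL09}
D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009), 533--540.

\bibitem{K95}
A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer-Verlag, New York, 1995.

\bibitem{Ke59}
H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

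\bibitem{OW87}
D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{Se14}
B. Seward, \emph{Every action of a non-amenable group is the factor of a small action}, J. Mod. Dyn. 8 (2014), 251--270. arXiv:1311.0738.

\bibitem{Se19}
B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. 215 (2019), 265--310.

\bibitem{Th15}
A. Thom, \emph{A remark about the spectral radius}, Int. Math. Res. Not. (2015), 2856--2864. arXiv:1306.1767.

\bibitem{Th16}
A. Thom, \emph{The expected degree of minimal spanning forests}, Combinatorica 36 (2016), 591--600. arXiv:1306.0303.

\end{thebibliography}

\end{document}
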